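\documentclass[12pt]{iopart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title[]{Automorphisms of the qudit Clifford groups and the Mathieu hexad group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Modulo phases, the derived subgroup of the two-qubit Clifford group is the stabilizer $U_6=\Z_2^4\rtimes A(6)$ of a hexad in the Mathieu group $M(22)$, and its outer automorphism group is $\Z_2\times\Z_2$. We determine the outer automorphism group of the Clifford group modulo phases for every finite register, with any number of qudits of equal or unequal dimensions. If $D$ is the least common multiple of the dimensions, it is $\Z_D^\times$, $\Z_{2D}^\times$ or $\Z_D^\times\times\Z_2\times\Z_2$, according to an explicit rule. In the first two cases all outer automorphisms come from Galois conjugation. In the third there is one that no linear or Galois-semilinear map induces. We also solve the problem for the derived subgroup on $n\geq2$ qudits of any dimension $d$. The answer is non-abelian exactly when $n=2$ and $4$ divides $d$, and the extra automorphism is built from the splitting of $U_6$.
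\end{abstract}

\maketitle

\section{Introduction}

Clifford gates are the unitaries that send Pauli operators to Pauli operators. They underlie the stabilizer formalism, and circuits made of them can be simulated classically \cite{Go98}. Once global phases are discarded they form a finite group $G$, called the {\it inner} Clifford group in \cite{Planat}. For two qubits, Planat \cite{Planat} found by computer that $G$ has just two proper non-trivial normal subgroups, $\Z_2^4$ and the derived group $U_6=\Z_2^4\rtimes A(6)$. He identified $U_6$ with a hexad stabilizer in $M(22)$ and found that $\Out(U_6)$ is the Klein group. He linked this to entanglement, and asked what happens for more qubits and in other dimensions.

Several parts of the picture are now known. For three or more qubits the Pauli group is the only proper non-trivial normal subgroup \cite{Lee}. For an arbitrary register, $G$ splits over the Pauli group exactly when the total dimension is not divisible by four \cite{Galindo,KT}, and its representations are described in \cite{Galindo2}. The results on automorphisms are more restricted. The action of Galois conjugation on Clifford groups is studied in \cite{AYZ,ABD}. For qubits, the cohomology group that governs the automorphisms fixing the Pauli group goes back to Pollatsek \cite{Pollatsek}. The work closest to ours is that of Zhu \cite{Zhu} (see also \cite{ZTE}) on a single qudit. He showed that the Pauli group is characteristic in $G$ unless four divides the dimension, and that in the latter case it has one normal twin, to which it is conjugate in the unitary normalizer of $G$.

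Here we find all automorphisms of $G$ for every finite register (Theorem \ref{main}), and all automorphisms of the derived group for two or more qudits of equal dimension (Theorem \ref{derived}). The Klein group of \cite{Planat} is the smallest case of Theorem \ref{derived}. Along the way, Zhu's determination of the normalizer and the cohomology computation for qubits are extended to all registers. No computer calculation is used.

We first fix the notation for the Pauli group. A register is given by a finite abelian group $A=\Z_{d_1}\times\cdots\times\Z_{d_n}$, whose elements $x$ label the basis states. By the Chinese remainder theorem we may take the $d_i>1$ to be prime powers. Let $D$ be their least common multiple, $\Z_D^\times$ the group of units modulo $D$, and $\zeta_d=\exp(2\pi\ii/d)$. The shift $X_i$ adds $1$ to $x_i$, and the clock $Z_i$ multiplies $|x\rangle$ by $\zeta_{d_i}^{x_i}$. Modulo phases these operators generate an abelian group, usually written additively,
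\[
V=H_1\oplus\cdots\oplus H_n,\qquad H_i=\langle e_i,f_i\rangle\cong\Z_{d_i}^2,
\]
where $e_i$ and $f_i$ are the classes of $Z_i$ and $X_i$. The commutation phases define a non-degenerate alternating form $\omega$ on $V$ with values in $\mathbb{Q}/\mathbb{Z}$. The planes $H_i$ are orthogonal and $\omega(e_i,f_i)=1/d_i$. We write $\Sp$ for the group of automorphisms of $V$ preserving $\omega$. Recall that every finite abelian group with a non-degenerate alternating form is an orthogonal sum of such planes.

\section{The Clifford group}

Let $G=G(A)$ be the normalizer of the Pauli group (with all phases) in the unitary group, taken modulo phases. There is an exact sequence
\[
1\rightarrow V\rightarrow G\rightarrow\Sp\rightarrow1,
\]
and $G(A)$ is the direct product of the groups $G(A_p)$ over the Sylow subgroups $A_p$ of $A$ (Secs 2 and 3 of \cite{Galindo}). In particular $V$ is its own centralizer. A bar denotes the image in $\Sp$, and we drop it for named gates.

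Suppose for the moment that $A$ is a $p$-group, with $D=d_1\geq\cdots\geq d_n$. On the qudit $i$, of dimension $d$, the Fourier gate $F_i$ has matrix $d^{-1/2}(\zeta_d^{xy})$, and the phase gate is $P_i=\mbox{diag}(\tau^{x^2})$ with $\tau=(-1)^d\zeta_{2d}$. For $i<j$ the controlled-$Z$ gate $C_{ij}$ multiplies $|x\rangle$ by $\zeta_{d_j}^{x_ix_j}$. Put $r=r_{ij}=d_i/d_j$, $L_{ij}=F_jC_{ij}F_j^{-1}$ and $M_{ij}=F_iC_{ij}F_i^{-1}$. These gates act on $V$ as follows, the unlisted generators being fixed:
\begin{equation}
\begin{array}{lll}
F_i: & e_i\mapsto-f_i, & f_i\mapsto e_i,\\
P_i: & f_i\mapsto f_i+e_i, & \\
C_{ij}: & f_i\mapsto f_i+e_j, & f_j\mapsto f_j+re_i,\\
L_{ij}: & e_j\mapsto e_j+re_i, & f_i\mapsto f_i-f_j,\\
M_{ij}: & e_i\mapsto e_i+e_j, & f_j\mapsto f_j-rf_i.
\end{array}
\label{action}
\end{equation}
Evaluating on the generators of $V$ gives three relations in $\Sp$, for $i<j<k$:
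\begin{eqnarray}
L_{ij}P_jL_{ij}^{-1}=P_jC_{ij}P_i^{\,r},\label{R1}\\
M_{ij}P_iM_{ij}^{-1}=P_iC_{ij}P_j^{\,r},\label{R2}\\
L_{ij}C_{jk}L_{ij}^{-1}=C_{jk}C_{ik}.\label{R3}
\end{eqnarray}
The first part of the next lemma is known (see \cite{Hostens,KT}); we include its short proof.

\begin{lemma}\label{basic}
Let $A$ be a $p$-group and $\Omega=(D/p)V$.
(i) The $F_i$, $P_i$ and $C_{ij}$ generate $\Sp$.
(ii) An endomorphism of $V$ commuting with $\Sp$ is multiplication by an integer.
(iii) Every non-trivial normal subgroup of $G$ contains $\Omega$, and $G$ has trivial center.
\end{lemma}

\pf (i) The gates $F_i,P_i$ generate $SL(H_i)$. This group moves any vector of $H_i$ to a multiple of $e_i$, and any vector of order $d_i$ to $e_i$. Given $g\in\Sp$, we multiply it on the left by generators. First we reach $ge_1=\sum x_je_j$. Some $x_j$ with $d_j=D$ is prime to $p$, so using $L_{1j}$ and $SL(H_1)$ we get $x_1=1$. Powers of the $M_{1j}$ then give $ge_1=e_1$. Now $gf_1$ has $f_1$-coordinate $1$. The groups $SL(H_j)$, $j>1$, bring it to $f_1+\sum y_je_j$, and powers of $P_1$ and the $C_{1j}$ bring it to $f_1$. Induction on $H_1^\perp$ finishes the proof.

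(ii) The ring generated by $\Sp$ contains $P_i-1$ and its conjugate by $F_i$, hence all endomorphisms of $H_i$, extended by zero. A commuting endomorphism is therefore a scalar $\lambda_i$ on each $H_i$. Commutation with $C_{1j}$ gives $\lambda_j\equiv\lambda_1$ modulo $d_j$.

(iii) A non-trivial normal subgroup meets $V$ non-trivially, because $V$ is its own centralizer. The intersection is a module for the ring just considered. It thus contains $(d_j/p)H_j$ for some $j$, and the gates $C_{1k}$ then give $(D/p)H_1$ and all of $\Omega$. Since $\Omega$ is not central, the center is trivial.
\eop

For a general $A$, the minimal normal subgroups of $G$ are therefore the groups $\Omega_p$, one for each prime dividing $|A|$. If a normal subgroup $N$ projects non-trivially to the centerless factor $G(A_\ell)$, then $[N,G(A_\ell)]\neq1$, so $N$ contains $\Omega_\ell$. Hence $G(A_p)$ is the largest normal subgroup containing no $\Omega_\ell$ with $\ell\neq p$. Isomorphisms between Clifford groups thus respect the factors, and
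\begin{equation}
\Out(G(A))=\prod_p\Out(G(A_p)).
\label{primes}
\end{equation}

Put $\bar D=D$ for odd $D$ and $\bar D=2D$ for even $D$. Up to scalars, the generators of $G$ have entries in $\mathbb{Q}(\zeta_{\bar D})$. For $q\in\Z_{\bar D}^\times$, apply $\zeta_{\bar D}\mapsto\zeta_{\bar D}^q$ to the entries. This fixes $X_i$, raises $Z_i$, $P_i$ and $C_{ij}$ to the power $q$, and multiplies $F_i$ by the Clifford gate $x_i\mapsto qx_i$. It therefore defines an automorphism $\gamma_q$ of $G$, the {\it Galois automorphism} \cite{AYZ,ABD}.

\begin{theorem}\label{main}
Let $A$ be a finite abelian group of exponent $D$. If $D$ is even, let $m$ be the number of cyclic factors of largest order in $A_2$. Then
\[
\Out(G(A))\cong\left\{
\begin{array}{lll}
\Z_D^\times & \mbox{if } 4\nmid|A|, & (a)\\
\Z_{2D}^\times & \mbox{if } D \mbox{ is even and } m\geq2, & (b)\\
\Z_D^\times\times\Z_2\times\Z_2 & \mbox{if } 4\mid D \mbox{ and } m=1. & (c)
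\end{array}\right.
\]
In cases (a) and (b), every automorphism is the product of an inner and a Galois automorphism, and $G$ is its own normalizer in the projective unitary group. In case (c), the first factor consists of the Galois classes. The second is generated by a non-Clifford gate $T$, and the normalizer of $G$ is $G\cup TG$. The third is generated by an automorphism $\eta$ which is not of the form $g\mapsto S\gamma_q(g)S^{-1}$ for any invertible matrix $S$. Finally, $G(A)\cong G(B)$ only if $A\cong B$.
\end{theorem}

By (\ref{primes}) we may assume, up to the last step of the proof, that $A$ is a $p$-group. Let $\Out_V$ be the group of classes of automorphisms $\alpha$ with $\alpha(V)=V$. The restriction of such an $\alpha$ to $V$ normalizes $\Sp$, so the form $\omega(\alpha v,\alpha v')$ is $\Sp$-invariant. By Lemma \ref{basic}(ii) it equals $q\,\omega(v,v')$ for some $q\in\Z_D^\times$, the {\it multiplier} of $\alpha$. The multiplier of $\gamma_q$ is $q$.

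If the multiplier is $1$, an inner automorphism makes $\alpha$ trivial on $V$, and hence on $\Sp$. Then $\alpha(g)=c(\bar g)g$ for a cocycle $c:\Sp\rightarrow V$, that is, a map with $c(gh)=c(g)+gc(h)$. Every cocycle defines an automorphism in this way, and it is inner exactly when $c$ is a coboundary $g\mapsto(g-1)v$. We obtain the exact sequence
\begin{equation}
1\rightarrow H^1(\Sp,V)\rightarrow\Out_V\rightarrow\Z_D^\times\rightarrow1.
\label{wells}
\end{equation}
It remains to find the possible images of $V$ and to compute $H^1(\Sp,V)$.

For $p=2$ both steps use the gates $\rho_i=F_iP_i$. On $H_i$ one has $\rho_i^2+\rho_i+1=0$, so $\rho_i$ fixes no non-zero vector of $H_i$. The element $\rho_i^3$ of $G$ lies in $H_i$ and commutes with $\rho_i$, so it is trivial. Hence $E=\langle\rho_1,\ldots,\rho_n\rangle\cong\Z_3^n$.

\subsection{The Clifford group on a single qudit}
\label{single}

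Let $A=\Z_D$ with $D=2^k\geq4$. The non-zero elements of $\Omega$ are represented by the commuting involutions $J_1=Z^{D/2}$, $J_2=X^{D/2}$ and $J_3=J_1J_2$. Since $\Omega$ is normal, $G$ permutes their four joint eigenspaces. Define
\[
T=1+(\ii-1)\frac{(1+J_1)(1+J_2)}{4},\qquad R_a=\frac{1+J_a}{2}+\ii\,\frac{1-J_a}{2}.
\]
On the four eigenspaces $T$ has eigenvalues $(\ii,1,1,1)$, and the $R_a$ have eigenvalues $(1,1,\ii,\ii)$, $(1,\ii,1,\ii)$ and $(1,\ii,\ii,1)$. A Pauli operator $W$ commutes or anticommutes with $J_a$, and $R_aWR_a^{-1}$ is accordingly $W$ or a multiple of $J_aW$. So $R_a$ lies in $G$ and acts trivially on $V/2V$.

For $g\in G$, the operator $gTg^{-1}T^{-1}$ is either $1$ or has eigenvalues $(\ii,-\ii,1,1)$ in some order. In both cases it lies, up to a phase, in the abelian group $\langle R_1,R_2,R_3\rangle$. So does $T^2$, which is proportional to $R_1R_2R_3$. Hence $T$ normalizes $G$ and $T^2\in G$. On the other hand $XTX^{-1}T^{-1}$ is a linear combination of $1,J_1,J_2,J_3$ proportional to none of them, so it is not a Pauli operator and $T\notin G$. Thus
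\[
\tilde V=TVT^{-1}
\]
is a normal subgroup different from $V$. It is the twin found in \cite{Zhu}.

This argument used only the normality of $\{1,J_1,J_2,J_3\}$. It therefore applies to any $2$-group $A$ with $D\geq4$ and $m=1$, with $T$ acting on the first qudit. For larger registers we shall need the following variant of Zhu's uniqueness result.

\begin{lemma}\label{one}
Let $A=\Z_D$ with $D=2^k$. Let $N$ be an abelian normal $2$-subgroup of $G$ which is its own centralizer, and in which $\rho=FP$ centralizes only the identity. Then $N=V$, or $D\geq4$ and $N=\tilde V$.
\end{lemma}

\pf Suppose $N\neq V$. Neither group contains the other, so $\bar N\neq1$ and $N\cap V=2^aV$ with $0<a<k$. In particular $D\geq4$.

If $1+Y\in\bar N$, then $Y$ maps $V$ into $2^aV$ and kills $2^aV$. Its entries are divisible by both $2^a$ and $2^{k-a}$, so the product of any two such entries is zero. The matrices $Y$ therefore form an additive group, stable under conjugation by $SL(V)$, and they have trace zero. Write
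\[
Y=\left(\begin{array}{cc}x&y\\z&-x\end{array}\right),\qquad
\rho=\left(\begin{array}{cc}0&1\\-1&-1\end{array}\right).
\]
As $\rho$ has odd order, it has no non-trivial fixed point in $\bar N$ either. So $Y+\rho Y\rho^{-1}+\rho^2Y\rho^{-2}=0$. Multiplying by $\rho$ and taking the trace gives $x-y+z=0$. The same equation for $FYF^{-1}$ reads $-x-y+z=0$, whence $2x=0$. The upper left entry of $PYP^{-1}$ is $x+z=y$, so $2y=0$, and then $2z=0$. Thus $\bar N$ lies in the group of order four
\[
K=\left\{1+\frac D2\left(\begin{array}{cc}x&y\\z&x\end{array}\right):\ x+y+z\mbox{ even}\right\}.
\]
Since $\rho$ acts non-trivially on $\bar N$, we have $\bar N=K$. The group $N\cap V$ is the set of vectors fixed by $K$, which is $2V$.

The group $\tilde V$ also satisfies the hypotheses, because $\langle\rho\rangle$ and $T^{-1}\langle\rho\rangle T$ are conjugate Sylow $3$-subgroups of $G$. Hence $N/2V$ is a complement to $V/2V$ in $\tilde V/2V\times V/2V$. It is the graph of a $G$-homomorphism $\tilde V/2V\rightarrow V/2V$. Both modules are irreducible and $V/2V$ has no non-trivial $G$-automorphism, so there is at most one non-zero homomorphism. One is given by $TvT^{-1}\mapsto v^{-1}$. Indeed $T$ centralizes $2V$, and $T^{-1}gT$ acts on $V/2V$ as $g$ does.

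So if $N\neq\tilde V$, then $N$ is generated by $2V$ and the elements $TvT^{-1}v^{-1}\in\langle R_1,R_2,R_3\rangle$. All of these commute with $R_1=P^{D/2}$. But $\bar R_1\notin K$, so $N$ is not its own centralizer, a contradiction.
\eop

\subsection{The Clifford group on several qudits}
\label{several}

We now show that larger registers produce no further copies of the Pauli group.

\begin{proposition}\label{image}
Let $A$ and $B$ be $p$-groups and $\alpha:G(B)\rightarrow G(A)$ an isomorphism. Let $N$ be the image of the Pauli subgroup $V(B)$. Then $N=V$, except that $N=\tilde V$ is also possible when $p=2$, $D\geq4$ and $m=1$.
\end{proposition}

\pf The subgroup $N$ is abelian, normal and its own centralizer. So $N=V$ as soon as one of the two contains the other.

Let $p$ be odd. The parity gate $t_0:|x\rangle\mapsto|-x\rangle$ acts as $-1$ on $V(B)$, so $[G(B),t_0]=V(B)$. Hence $N=[G,t]$ for the involution $t=\alpha(t_0)$. The eigenspaces of $t$ give an orthogonal decomposition $V=V_+\oplus V_-$, with $0\neq V_-=[V,t]\subseteq N$. Suppose $V_+\neq0$. Choose the planes $H_i$ inside $V_+$ and $V_-$, and let $C\in\Sp$ be the map $C_{ij}$ of (\ref{action}) joining a plane of each. Then $\bar tC\bar t^{-1}=C^{-1}$, so $C^2\in\bar N$. But $C^2$ moves a vector of $V_-$, although $N$ is abelian. Thus $V=V_-\subseteq N$.

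Let $p=2$. Under an elementary abelian $3$-group, a finite abelian $2$-group is the direct sum of its fixed subgroup and of {\it weight spaces}. These are indexed by the non-zero homomorphisms $\chi$ to $\Z_3$, up to sign. On the space of $\chi$, the kernel of $\chi$ acts trivially and the other elements have no non-trivial fixed point. We call $\chi$ a weight if its space is non-trivial. The weights of $E$ on $V$ form the basis $\chi_1,\ldots,\chi_n$ dual to the $\rho_i$.

{\it Step 1: placing $E$.} Let $E^*\subseteq G$ be an elementary abelian $3$-group of rank $s\geq n$. It acts faithfully on $V$, so it has at least $s$ weights. The summands of $V$ are mutually orthogonal, hence non-degenerate, and each non-zero one has rank at least $2$. Since $V$ has rank $2n$, we get $s=n$, and $V$ is the sum of $n$ weight spaces which are planes. Some element of $\Sp$ carries them to the $H_i$. Sylow's theorem in $\prod SL(H_i)$, and then in $VE$, shows that $E^*$ is conjugate to $E$.

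Thus $n$ is the largest rank of an elementary abelian $3$-subgroup, and $B$ also has $n$ cyclic factors. After an inner automorphism, $\alpha$ maps the group $E$ of $B$ onto that of $A$. Then $E$ has no non-trivial fixed point on $N$, and its weights on $N$ are linearly independent.

{\it Step 2: the weights on $N$ are the $\chi_i$.} Let $\chi$ be a weight with space $N_\chi$. Put $I=\{i:\chi(\rho_i)\neq0\}$ and $H_I=\bigoplus_{i\in I}H_i$. The group $N_\chi$ commutes with $\rho_k$ for $k\notin I$, so it preserves $H_I$ and each such $H_k$. Also $N_\chi=[N_\chi,\rho_i]$ for $i\in I$, and $\rho_i$ is trivial on $H_k$. Therefore $N_\chi$ acts trivially on $H_k$ for $k\notin I$.

Suppose $|I|\geq2$. Then $N_\chi$ is not contained in $V$, so $[V,N_\chi]$ is a non-trivial subgroup of $N\cap H_I$. Hence some $\chi_i$ with $i\in I$ is a weight on $N$. The Clifford group $G_i$ of the qudit $i$ maps onto $S(3)$ with kernel a $2$-group. By the Frattini argument it contains an element inverting $\rho_i$. This element normalizes $E$ and $N$, and turns $\chi$ into a weight $\chi'$ with $\chi-\chi'=\pm\chi_i$. The weights $\chi,\chi',\chi_i$ are distinct up to sign and linearly dependent, a contradiction. So $N=N_1\times\cdots\times N_n$, where $N_i$ has weight $\chi_i$ and acts on $H_i$ only.

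{\it Step 3: only a single largest qudit matters.} Let $j\geq2$, and let $g\in\bar N$ act on $H_j$ only. The $H_j$-component of $C_{1j}^{-1}gC_{1j}f_1$ is $ge_j-e_j$. It vanishes, because $\bar N$ is normal and preserves $H_1$. The same argument for $F_j^{-1}gF_j$ gives $gf_j=f_j$, so $g=1$. Thus $N_j\subseteq H_j$. If $d_1=d_2$, symmetry gives $N_1\subseteq H_1$ as well, and $N=V$.

Otherwise $m=1$. The planes $H_j$ with $j\geq2$ centralize $N$, so $N_j=H_j$. The group $N_1$ lies in $G_1\times H_2\times\cdots\times H_n$ and equals $[N_1,\rho_1]$, so it lies in $G_1$. Hence $N_1=N\cap G_1$ satisfies the hypotheses of Lemma \ref{one} in $G_1$. It is $H_1$ or, when $D\geq4$, $TH_1T^{-1}$.
\eop

\subsection{The automorphisms fixing the Pauli group}
\label{cohom}

\begin{proposition}\label{H1}
Let $A$ be a $p$-group. Then $H^1(\Sp,V)\cong\Z_2$ if $4$ divides $|A|$, and $H^1(\Sp,V)=0$ otherwise. For $p=2$, the automorphism $\gamma_{1+D}$ represents the non-zero class if $m\geq2$, and is inner if $m=1$.
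\end{proposition}

\pf Every cocycle satisfies
\begin{eqnarray}
(g-1)c(h)=(h-1)c(g)\qquad\mbox{if } gh=hg,\label{comm}\\
c(ghg^{-1})=gc(h)+(1-ghg^{-1})c(g).\label{conj}
\end{eqnarray}
For odd $p$, equation (\ref{comm}) with $g=-1$ shows that $c$ is a coboundary. From now on $p=2$. The vectors $u_i=(d_i/2)e_i$ and $w_i=(d_i/2)f_i$ form a basis of $V[2]=\{v:2v=0\}$. For $i<j$ the gate $C_{ij}$ sends $w_i$ to $w_i+ru_j$ and $w_j$ to $w_j+u_i$.

{\it Upper bound.} As $|E|$ is odd, we may subtract a coboundary and assume $c(E)=0$. If $g$ commutes with $\rho_k$, then (\ref{comm}) shows that $c(g)$ has no component in $H_k$. In particular $c(F_i^2)=c(-1)=0$, and (\ref{comm}) with $g=-1$ shows that $c$ takes its values in $V[2]$. From $(1+F_i)c(F_i)=0$ and $c(F_iP_i)=0$ we get, for some $\epsilon_i\in\Z_2$,
\[
c(F_i)=c(P_i)=\epsilon_i(u_i+w_i),\qquad c(P_i^2)=\epsilon_iu_i,\qquad c(P_i^4)=0.
\]
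If $d_i=2$, then $P_i^2=1$ in $\Sp$, so $\epsilon_i=0$.

The gate $C_{ij}$ commutes with $P_j$ and $P_i$, so
\[
(P_j-1)c(C_{ij})=\epsilon_ju_i,\qquad(P_i-1)c(C_{ij})=\epsilon_iru_j.
\]
In each equation the two sides lie in different planes, so both vanish. Hence $\epsilon_j=0$ for $j\geq2$, also $\epsilon_1=0$ if $m\geq2$, and
\[
c(C_{ij})=a_{ij}u_i+b_{ij}u_j\qquad(a_{ij},b_{ij}\in\Z_2).
\]

We now apply $c$ to the three relations, using (\ref{conj}). First, $c(L_{ij})=a_{ij}u_i+b_{ij}w_j$. The two sides of (\ref{R1}) give $b_{ij}(u_i+u_j)$ and $a_{ij}u_i+b_{ij}u_j+c(P_i^r)$. Therefore
\begin{equation}
a_{ij}+b_{ij}=\epsilon_i\ \mbox{ if } r_{ij}=2,\qquad a_{ij}=b_{ij}\ \mbox{ otherwise}.
\label{E1}
\end{equation}
If $r>1$, then $M_{ij}$ fixes $u_i$ and $w_i$, and $c(M_{ij})=a_{ij}w_i+b_{ij}u_j$. The two sides of (\ref{R2}) give $c(P_i)+a_{ij}u_i$ and $c(P_i)+a_{ij}u_i+b_{ij}u_j$. Therefore
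\begin{equation}
b_{ij}=0\ \mbox{ if } r_{ij}>1.
\label{E2}
\end{equation}
The left side of (\ref{R3}) gives $a_{jk}(u_i+u_j)+(b_{jk}+r_{jk}b_{ij})u_k$, and the right side gives $c(C_{jk})+c(C_{ik})$. Therefore
\begin{equation}
a_{jk}=a_{ik},\qquad b_{ik}=r_{jk}b_{ij}\qquad(i<j<k).
\label{E3}
\end{equation}

By (\ref{E1}), (\ref{E3}) and Lemma \ref{basic}(i), the cocycle is determined by $\epsilon_1$ and the $b_{1k}$. By (\ref{E2}) and (\ref{E3}), $b_{1k}=0$ for $k>m$ and $b_{1k}=b_{12}$ for $2\leq k\leq m$. So $c$ is determined by $b_{12}$ if $m\geq2$, and by $\epsilon_1$ if $m=1$. Thus $|H^1(\Sp,V)|\leq2$, and the group vanishes for $A=\Z_2$.

{\it The Galois class.} The automorphism $\gamma_{1+D}$ multiplies $P_i$ by $Z_i^{D/2}$ for $i\leq m$, and fixes $V$ and all the other generators. Its cocycle $\theta$ has $\theta(P_i)=u_i$ for $i\leq m$ and vanishes on the other generators. If $m=1$, it is the coboundary of $u_1+w_1$. Let $m\geq2$. A vector $v$ with $(P_1-1)v=u_1$ has $f_1$-coordinate $D/2$, so $(C_{12}-1)v\neq0=\theta(C_{12})$. Hence $\theta$ is not a coboundary.

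{\it The exceptional class.} It remains to construct a non-zero class when $m=1$ and $D\geq4$. We use qubit Pauli matrices with phases defined modulo four, a device familiar from \cite{Appleby,BCRR}. For $v=\sum(x_je_j+y_jf_j)$ put
\begin{equation}
\psi(v)=\ii^{-x_1y_1}\,\sigma_z^{x_1}\sigma_x^{y_1}\prod_{j:\,d_j=D/2}(-1)^{x_jy_j}.
\label{psi}
\end{equation}
In the ratio of $\psi(v)\psi(v')$ to $\psi(v+v')$, the first qudit contributes $\ii^{x_1y_1'-x_1'y_1}$, and each $j$ in the product contributes $(-1)^{x_jy_j'-x_j'y_j}$. The remaining planes are killed by $D/4$. Hence
\begin{equation}
\psi(v)\psi(v')=\exp\Big(2\pi\ii\,\frac D4\,\omega(v,v')\Big)\,\psi(v+v'),
\label{mult}
\end{equation}
and this phase is invariant under $\Sp$.

Since $m=1$, the pair $(x_1,y_1)$ modulo $2$ records the vector $(D/2)v$. So $\Sp$ acts on these pairs, through $SL(2,2)=S(3)$. The one-qubit group $G(\Z_2)=S(4)=\Z_2^2\rtimes S(3)$ splits, and this action therefore lifts to a homomorphism $s:\Sp\rightarrow G(\Z_2)$. The matrices $s(g)\psi(v)s(g)^{-1}$ and $\psi(gv)$ are proportional. As functions of $v$ both satisfy (\ref{mult}), so their ratio is a character of $V$. There is thus a unique $c(g)\in V$ with
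\begin{equation}
s(g)\psi(v)s(g)^{-1}=\exp\big(2\pi\ii\,\omega(c(g),gv)\big)\,\psi(gv)\qquad(v\in V).
\label{eta}
\end{equation}
Applying (\ref{eta}) twice gives $c(gh)=c(g)+gc(h)$.

Now $s(-1)=s(P_1^2)=1$, while $\psi(-v)=\psi(v)$ and $\psi(P_1^2v)=(-1)^{y_1}\psi(v)$. So
\begin{equation}
c(-1)=0,\qquad c(P_1^2)=u_1.
\label{test}
\end{equation}
No coboundary $(g-1)v$ has these values: the first forces $v\in V[2]$, and $P_1^2$ is trivial on $V[2]$.
\eop

We call $\eta$ the automorphism defined by (\ref{eta}). By (\ref{comm}) and (\ref{test}), its cocycle takes values in $V[2]$.

\medskip
\noindent{\it Proof of Theorem \ref{main}.} Let $A$ be a $p$-group. Outside case (c), Proposition \ref{image} gives $\Out(G)=\Out_V$. In case (a), the sequence (\ref{wells}) and Proposition \ref{H1} identify this group with $\Z_D^\times$, and every class is Galois. In case (b), they show that $q\mapsto\gamma_q$ maps $\Z_{2D}^\times$ isomorphically onto it.

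In case (c), $\gamma_{1+D}$ is inner, so the Galois classes split (\ref{wells}) and $\Out_V=\Z_D^\times\times\langle\eta\rangle$. By Proposition \ref{image} this subgroup has index two. The other coset contains the class $t$ of conjugation by $T$. We have $t^2=1$, and $t$ commutes with the Galois classes because Galois conjugation sends $T$ to $T^q\in TG$.

To see that $t$ commutes with $\eta$, note that $\tilde V$ contains $V[2]$, and that both $\tilde V$ and $T$ centralize $V[2]$. By (\ref{conj}), the cocycle of $\eta$ restricts to a $G$-homomorphism $\tilde V\rightarrow V[2]$. So the automorphism $g\mapsto T^{-1}\eta(TgT^{-1})T$ acts on $V$ as $1+\phi$, where $\phi$ commutes with $\Sp$ and $2\phi=0$. By Lemma \ref{basic}(ii), $\phi$ is $0$ or $D/2$. As $(1+D/2)^2\equiv1$ modulo $D$, the class $t^{-1}\eta t$ has multiplier $1$. It is non-trivial, so it equals $\eta$. Thus $\Out(G)=\Z_D^\times\times\langle t\rangle\times\langle\eta\rangle$.

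For a general $A$, the formula for $\Out(G)$ now follows from (\ref{primes}). Proposition \ref{image}, applied to each prime, shows that $G(A)\cong G(B)$ implies $A\times A\cong B\times B$, and so $A\cong B$.

Finally, let $S$ be an invertible matrix normalizing $V$. It preserves the commutation phases, so after multiplication by a Clifford gate it is trivial on $V$. It then multiplies the Pauli operators by a character of $V$, and by Schur's lemma it is proportional to a Pauli operator. Thus $S\in G$ up to a scalar. With Proposition \ref{image}, this gives the normalizer of $G$. It also shows that an expression $\eta(g)=S\gamma_q(g)S^{-1}$ would make $\eta$ a Galois class, which it is not.
\eop

\subsection{The derived group and the Mathieu hexad}
\label{hexad}

The analogue of $U_6$ for $n$ qudits of dimension $d$ is the derived group $U=[G,G]$ of $G(\Z_d^n)$. Here $d\geq2$ is any integer. We write $\mathrm{Dih}_8$ for the dihedral group of order eight and $z$ for its central involution.

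\begin{theorem}\label{derived}
Let $n\geq2$. If $n\geq3$ or $d$ is odd, then $U=G$, and $\Out(U)$ is $\Z_d^\times$ for odd $d$ and $\Z_{2d}^\times$ for even $d$. If $n=2$ and $d$ is even, then $U$ has index two in $G$, and
\[
\Out(U)\cong\left\{
\begin{array}{ll}
\Z_2\times\Z_{2d}^\times & \mbox{if } 4\nmid d,\\
(\mathrm{Dih}_8\times\Z_{2d}^\times)/\langle(z,1+d)\rangle & \mbox{if } 4\mid d.
\end{array}\right.
\]
\end{theorem}

The proof uses two classical facts about two qubits. First, $\Sp(4,2)\cong S(6)$, and $\Z_2^4$ is the module of even subsets of six letters, taken modulo complementation. Second, $U_6$ splits over $\Z_2^4$. The full two-qubit group does not split \cite{Galindo}, although it is written as a semi-direct product in \cite{Planat}, so we recall why $U_6$ does. In the four-dimensional representation of $\mathrm{Spin}(6)=SU(4)$, the fifteen Pauli operators are, up to phases, the products of two of the six Dirac matrices. The even permutation matrices in $SO(6)$ permute these products up to sign. They give a subgroup $A(6)$ of $G\subset PU(4)=SO(6)/\{\pm1\}$, which is the required complement.

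\medskip
\pf First let $d$ be a prime power.

{\it The index.} By (\ref{action}) we have $[V,\Sp]=V$, so $G/U=\Sp/\Sp'$, where $\Sp'$ is the derived group. In this quotient all the $P_i$ have the same class $\xi$. By (\ref{R1}) each $C_{ij}$ has class $\xi^{-1}$, and the identity $F_i=P_i(F_iP_iF_i^{-1})P_i$ in $\Sp$ gives $F_i$ the class $\xi^3$. Since $F_1^2$ inverts $C_{12}$, we have $\xi^2=1$. If $d$ is odd, $\xi^d=1$ forces $\xi=1$. If $n\geq3$, so does (\ref{R3}). If $n=2$ and $d$ is even, the map onto $S(6)$ shows that $\xi\neq1$. With Theorem \ref{main}, this settles everything except the last formula.

{\it Reduction to cohomology.} Let $n=2$ and $d=2^k$. The group $\Sp'$ contains $-1$, $\rho_i$, $P_1P_2$, $F_1F_2$ and $P_iC_{12}$. The ring it generates contains the projections $(1+\rho_i+\rho_i^2)/3$ onto the two planes, hence all the generators of $\Sp$. So parts (ii) and (iii) of Lemma \ref{basic} hold for $\Sp'$ and $U$. The analogue of (\ref{primes}) for $U$ follows, and it is enough to treat $d=2^k$.

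Let $N$ be the image of $V$ under an automorphism of $U$. Then $N\cong\Z_d^4$, and its elements of order at most two form the unique minimal normal subgroup $\Omega=V[2]$. Each non-trivial layer $2^aN/2^{a+1}N$ is isomorphic to $\Omega$ as an $E$-module. Hence $N=N_1\times N_2$ with weights $\chi_1,\chi_2$, and as in Step 2 of Proposition \ref{image}, $N_i$ acts on $H_i$ only. Step 3 applies with $P_1C_{12}$ and $F_1F_2$ in place of $C_{12}$ and $F_2$, and gives $N=V$.

Put $\mathcal{H}=H^1(\Sp',V)$. The argument for (\ref{wells}) now shows that $\mathcal{H}$ is a normal subgroup of $\Out(U)$. The quotient is the group of automorphisms of $V$ that multiply $\omega$ by a unit, taken modulo $\Sp'$; all of them are realized by $G$ and the $\gamma_q$. So
\begin{equation}
|\Out(U)|=2\,|\Z_d^\times|\,|\mathcal{H}|.
\label{count}
\end{equation}

{\it The group $\mathcal{H}$.} As before we take cocycles vanishing on $E$, and these have values in $\Omega$. Let $\Gamma\subset\Sp'$ be the kernel of reduction modulo $2$. The principal congruence subgroup of level two in $\Sp(4,\mathbb{Z})$ is the normal closure of the square of an elementary transvection \cite{Mennicke}. Thus $\Gamma$ is generated by the conjugates of $P_1^2$. Conjugation by $\Sp'$ gives them all, because $P_1\notin\Sp'$. The restriction of $c$ to $\Gamma$ is an $\Sp'$-equivariant homomorphism, so it is determined by $c(P_1^2)$. This vector is fixed by $\rho_2$ and $P_1P_2$, so it is $0$ or $u_1$.

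The cocycles vanishing on $\Gamma$ come from $A(6)$, and $|H^1(A(6),\Omega)|\leq2$. To see the latter, note that $\Omega$ is a free module for a Sylow $2$-subgroup of the stabilizer $A(5)$ of a letter, so $H^1(A(5),\Omega)=0$. We may thus take a cocycle to be zero on the stabilizer of $6$, and it is the coboundary of some $v$ on the stabilizer of $5$. These subgroups generate $A(6)$. The vector $v$ is fixed by their intersection $A(4)$, so it is $\emptyset$ or $\{5,6\}$. Altogether $|\mathcal{H}|\leq2$ for $d=2$, and $|\mathcal{H}|\leq4$ for $d\geq4$.

Let $\kappa\in\Out(U)$ be the class of conjugation by $P_1$. Since $\Sp'$ fixes no non-zero vector, the inflation-restriction sequence identifies $H^1(\Sp,V)=\{0,\theta\}$ with the subgroup of $\mathcal{H}$ fixed by $\kappa$. So $\mathcal{H}=\{0,\theta\}$ for $d=2$. For $d\geq4$, replace (\ref{psi}) by
\[
\psi(v)=\ii^{-x_1y_1-x_2y_2}\,\sigma_z^{x_1}\sigma_x^{y_1}\otimes\sigma_z^{x_2}\sigma_x^{y_2},
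\]
which again satisfies (\ref{mult}). Take for $s$ the homomorphism $\Sp'\rightarrow A(6)\rightarrow U_6$ given by the splitting of the hexad group. Then (\ref{eta}) defines a cocycle $c$ on $\Sp'$ with the values (\ref{test}). As $\theta(-1)=\theta(P_1^2)=0$, the cocycle $c+\theta$ has these values too. Neither is a coboundary, so $\mathcal{H}\cong\Z_2\times\Z_2$.

{\it The group structure.} The class $\kappa$ has order two and commutes with the Galois classes, since $\gamma_q(P_1)=P_1^q\in P_1U$. The resulting map from $Q=\langle\kappa\rangle\times\Z_{2d}^\times$ to $\Out(U)$ is injective. Indeed, the action on $V$ confines its kernel to $\{1,\gamma_{1+d}\}$, and $\theta\neq0$. For $d=2$, equation (\ref{count}) gives $\Out(U)=Q$.

For $d\geq4$ it gives $\Out(U)=Q\mathcal{H}$, with $Q\cap\mathcal{H}=\langle\theta\rangle$. The involution $\kappa$ acts non-trivially on $\mathcal{H}$, so $\langle\mathcal{H},\kappa\rangle\cong\mathrm{Dih}_8$, with center $\langle\theta\rangle$. As $Q$ fixes $\theta$, the centralizer $Q_0$ of $\mathcal{H}$ in $Q$ has index two, and $Q=\langle\kappa\rangle\times Q_0$. So $Q_0$ is central in $\Out(U)$ and isomorphic to $\Z_{2d}^\times$, with $\theta$ corresponding to $1+d$. It meets the dihedral group in $\langle\theta\rangle$, which gives the stated central product.
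\eop

\section{Discussion}

For $n=d=2$, Theorem \ref{derived} recovers $\Out(U_6)=\Z_2\times\Z_2$ and names its generators: conjugation by the one-qubit phase gate, and complex conjugation. The link with entanglement suggested in \cite{Planat} takes a precise form for the second. On the gates acting on single qubits, complex conjugation agrees with conjugation by $\sigma_y\otimes\sigma_y$, and it is the controlled-$Z$ gate that makes it outer. By Proposition \ref{H1}, the same mechanism works for $\gamma_{1+D}$ in every register with $m\geq2$.

The two exceptional cocycles have a common origin. The splitting $S(4)=\Z_2^2\rtimes S(3)$ for one qubit produces $\eta$ in all the registers of case (c). The splitting $U_6=\Z_2^4\rtimes A(6)$ produces the dihedral group for two qudits in every dimension divisible by four. In this way the Mathieu hexad group governs an infinite family of Clifford groups. For example, one qudit of dimension four has $\Out(G)\cong\Z_2^3$, two have $\Out(U)\cong\mathrm{Dih}_8\times\Z_2$, and three or more have only the Galois group $\Z_8^\times$. We also note that $H^1(\Sp,V)$ is non-zero exactly when the Clifford extension fails to split \cite{Galindo,KT}.

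Some questions remain. We have not determined $\Out(U)$ for a single qudit or for general registers of unequal dimensions, where $G/U$ can be larger. Nor have we listed all normal subgroups of $G$ in composite dimension, or decided which larger Clifford groups embed in sporadic groups.

\end{document}
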